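# The spectral gap of the Erdős–Rényi giant component: sharp constants and phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffman, Kahle and Paquette proved that if $d=np\ge(\frac12+\delta)\log n$, then the nontrivial normalized Laplacian eigenvalues of the giant component of $G(n,p)$ lie within $C/\sqrt d$ of $1$. We find the sharp constant. It equals $2$ down to a new threshold $d=\frac{2}{3-\log 2}\log n$, and is explicit and larger than $2$ below it. We also find the exact exponent of the failure probability for $d\asymp\log n$, prove a corrected form of their conjecture on transitions at $\frac1k\log n$, and determine the leading constant of the spectral gap for every fixed $d>1$.

## 1. Introduction

Let $G=G(n,p)$, let $d=np$, and let $\tilde G$ be the largest component. Write $A$ for the adjacency matrix and $D$ for the diagonal matrix of degrees $D_v$. Let $1=\mu_1>\mu_2\ge\dots\ge\mu_{\min}$ be the eigenvalues of $D^{-1/2}AD^{-1/2}$ on $\tilde G$. The normalized Laplacian has eigenvalues $1-\mu_i$. Put
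$$\gamma=1-\mu_2,\qquad \lambda=\max(\mu_2,-\mu_{\min}).$$
"Whp" means with probability tending to $1$.

### Previous results

Extending work of Coja-Oghlan [CO], Hoffman, Kahle and Paquette [HKP, Theorem 1.1] proved that for $d\ge(\frac12+\delta)\log n$,
$$\mathbb P\big(\lambda\ge C/\sqrt d\big)\le Cne^{-(2-\varepsilon)d}+Cn^{-d^{1/4}},\tag{1}$$
with an unspecified $C=C(\delta,\varepsilon)$. They speculated that the right constant at $d\sim\log n$ is $2$. They also conjectured transitions at $d=\frac1k\log n$, with the gap given by that of a path on $k$ vertices.

For $d\gg\log n$ the graph is nearly regular, and the constant $2$ follows from the adjacency bounds of Benaych-Georges, Bordenave and Knowles [BBK] or Latała, van Handel and Youssef [LHY].

For $d\asymp\log n$, sharp results are known for other matrices. The matrix $A$ has outliers below $d=\log n/(\log4-1)\approx2.59\log n$, by Alt, Ducatez and Knowles [ADK] and Tikhomirov and Youssef [TY]. Ducatez and Rivier [DR] showed that the gap of $D-A$ tends to $2-2\cos\frac{\pi}{2k+1}$ when $d/\log n\to c\in(\frac1{k+1},\frac1k)$. These results do not determine $\lambda$, since the degrees are not uniformly concentrated.

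For fixed $d>1$, the order $\gamma\asymp\log^{-2}n$ follows from Fountoulakis and Reed [FR] or Benjamini, Kozma and Wormald [BKW].

### New results

Define
$$h(\beta)=1-\beta+\beta\log\beta,\qquad \Lambda(\beta)=\frac1{\sqrt{\beta(1-\beta)}}.$$

**Theorem 1 (sharp constant).** Suppose $p\to0$ and $(2d-\log n)/\log\log n\to\infty$. Let $\beta_n$ be the largest $\beta\in(0,\frac12]$ with $d(1+h(\beta))\ge\log n$. Then whp each of $\mu_2$, $-\mu_{\min}$ and $\lambda$ equals
$$(1+o(1))\,\Lambda(\beta_n)/\sqrt d .$$

In particular, suppose $d/\log n\to c>\frac12$, and put $c_*=2/(3-\log2)\approx0.867$. Then, in probability,
$$\sqrt d\,\lambda\to\begin{cases}2,&c\ge c_*,\\ \Lambda(\beta)>2,\ \text{ where } h(\beta)=1/c-1,&\frac12<c<c_*.\end{cases}$$
The outliers below $c_*$ come from leaves whose neighbour has degree less than $d/2$. The lower bound on $d$ in Theorem 1 is necessary for $\lambda\to0$; see the end of Section 4.

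**Theorem 2 (sharp tail).** Fix $\beta\in(0,\frac12]$ and $\delta,\varepsilon>0$.

(a) There is $c_1>0$ such that, for large $n$ and all $d\ge\delta\log n$,
$$\mathbb P\Big(\lambda>\frac{\Lambda(\beta)+\varepsilon}{\sqrt d}\Big)\le ne^{-(1+h(\beta)-\varepsilon)d}+n^{-c_1\sqrt d}.$$

(b) If $\beta<\frac12$ and $d/\log n\to c\in(1/(1+h(\beta)),\infty)$, then
$$\mathbb P\big(\lambda>\Lambda(\beta)/\sqrt d\big)=n^{1-c(1+h(\beta))+o(1)}.$$

(c) At the moment the random graph process becomes connected, whp $\lambda=(2+o(1))/\sqrt{\log n}$.

Taking $\beta$ small in (a) recovers (1), with a smaller second error term.

For integers $k\ge2$ and $j\ge1$, let $\rho_{k,j}=\cos\theta$, where $\theta\in(0,\frac{\pi}{2(k-1)})$ solves $\tan\theta\,\tan((k-1)\theta)=j$. Put $\rho_{1,j}=0$. For $k\ge 2$ the number $\rho_{k,j}$ decreases in $j$, and
$$\rho_{k-1,1}<\rho_{k,j}\le\rho_{k,1}=\cos\frac\pi{2k},\qquad\rho_{2,j}=(j+1)^{-1/2}.$$

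**Theorem 3 (the transitions at $\frac1k\log n$).** Fix $k\ge2$. In each of the following cases, whp $\mu_2$, $-\mu_{\min}$ and $\lambda$ all equal $\rho_{k,j}+O(d^{-1/2})$.

(a) $d/\log n\to c\in(\frac1{k+1},\frac1k)$, and $j=1$.

(b) $kd=\log n+(t+o(1))\log\log n$ for a fixed real $t\notin\{k,k+1,\dots\}$, and $j$ is the least positive integer with $k+j-1>t$.

So the conjectured transitions occur, and between them the limiting gap $1-\cos\frac\pi{2k}$ is that of a path on $2k+1$ vertices. Each transition splits into infinitely many smaller steps.

**Theorem 4 (down to constant degree).** Let $d>1$ be fixed, or let $d\to\infty$ with $d=o(\log n)$. Then whp
$$\gamma=(1+o(1))\frac{\mathcal A(d)^2}{8\log^2n},\qquad \mathcal A(d)=\operatorname{Area}\{(y,z)\in\mathbb R^2:\ y^2+z^2+e^{-z^2}\le d-\log d\}.$$
Here $\mathcal A(d)\sim\pi d$ as $d\to\infty$.

To my knowledge these results are new, apart from the constant $2$ in the range $d\gg\log n$. Besides classical facts about $G(n,p)$, the proofs use only results of [BBK] and [FR], which are stated where needed.

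## 2. Preliminaries

For a real function $f$ on the vertices, write
$$\|f\|^2=\sum_vD_vf_v^2,\qquad Q(f)=2\sum_{uv\in E}f_uf_v,\qquad \mathcal E(f)=\|f\|^2-Q(f)=\sum_{uv\in E}(f_u-f_v)^2.$$
For a vertex set $S$, let $\partial S$ be its edge boundary and $\operatorname{vol}S=\sum_{v\in S}D_v$. Let $\rho(S)$ be the maximum of $Q(f)/\|f\|^2$ over $f$ supported on $S$.

**Two variational facts.** By min–max, if $\ell$ is a linear functional, then
$$|Q(f)-\ell(f)^2|\le\theta\|f\|^2\text{ for all $f$ supported on }\tilde G\quad\Longrightarrow\quad\lambda\le\theta.\tag{2}$$
For $S\subsetneq\tilde G$,
$$\gamma\le\frac{1-\rho(S)}{1-\operatorname{vol}S/\operatorname{vol}\tilde G},\qquad\text{and}\qquad-\mu_{\min}\ge\rho(S)\ \text{ if $G[S]$ is a tree}.\tag{3}$$
For the first inequality, subtract the degree-weighted mean from an optimizer and use Cauchy–Schwarz. For the second, change signs on one side of the bipartition. Whenever we use (3), the volume ratio is at most $n^{-1+o(1)}$.

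**A first moment bound.** Let $d\le\log^5n$. Let $H$ be a graph with at most $\log^{10}n$ vertices, some of which, $x_1,\dots,x_\ell$, are marked. For $\beta_i\in(0,1]$ and large $n$,
$$\mathbb P(G\text{ has a copy of $H$ with all }D_{x_i}\le\beta_id)\le n^{v(H)}p^{e(H)}\prod_{i}2e^{-h(\beta_i)d}.\tag{4}$$
Indeed, the numbers of edges from the $x_i$ to vertices outside the copy are independent binomials, and Chernoff's bound applies to each.

**Typical neighbourhoods.** Let $\delta\log n\le d\le\log^5n$, fix $r$, and prescribe $O(\log n)$ vertices.

> (R) Whp these vertices lie in $\tilde G$, and their $r$-balls induce disjoint, mutually nonadjacent trees whose vertices have degree $d+O(d^{2/3})$ in $G$.

To see this, note that whp only $n^{1-\Omega(1)}$ vertices miss the giant. The expected number of paths of length at most $r$ from a prescribed vertex to one with $|D_v-d|>d^{2/3}$ is $O(d^{r+1}e^{-d^{1/3}/4})$. The expected number of relevant short cycles or connecting paths is $n^{-1+o(1)}$.

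### Traps

Let $\mathcal F$ be an isomorphism-closed family of rooted trees on $\{1,\dots,s\}$, and let $j\ge1$. A *trap* is a pair $(S,o)$ such that $G[S]$ rooted at $o$ is isomorphic to a member of $\mathcal F$, and $\partial S$ consists of exactly $j$ edges, all at $o$. Put
$$\Xi=n\,\frac{|\mathcal F|}{s!}\,\frac{d^{s+j-1}}{j!}\,e^{-ds}.$$

**Lemma 5.** Let $d>1$ be fixed or tend to infinity, and let $\zeta>0$ be the limiting fraction of vertices in $\tilde G$. Suppose $d,s,j=O(\log n)$, and either $j=1$ or $d\asymp\log n$. Then $\tilde G$ has at least $\zeta n/2$ vertices and contains a trap with probability at least
$$(1-o(1))\frac{\zeta\Xi}{1+\zeta\Xi}.$$
If $d\asymp\log n$, we may also require that the $j$ outer neighbours of $o$ satisfy the conclusion of (R) in $G-S$.

*Proof.* The expected number of traps is $(1+o(1))\Xi$. Given that $(S,o)$ is a trap, $G-S$ is distributed as $G(n-s,p)$, and the outer neighbours form an independent uniform $j$-set.

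Call a trap *anchored* if all outer neighbours lie in components of $G-S$ with more than $n^{2/3}$ vertices. Call it *good* if they all lie in the largest component of $G-S$, this component has at least $\zeta n/2$ vertices, and (R) holds when required. Each property has conditional probability $\zeta+o(1)$. Let $X$ and $Y\le X$ count anchored and good traps.

Distinct anchored traps are disjoint. To see this, let $U(v)$ consist of $v$ and the components of $G-v$ adjacent to $v$ that have at most $n^{2/3}$ vertices. For an anchored trap, $U(o)=S$, while $U(v)\subsetneq S$ for $v\in S\setminus\{o\}$. Thus for two distinct anchored traps, neither contains the other's root. Since a trap can be entered only through its root, they are disjoint.

Two disjoint traps can be adjacent only through the edge joining their roots. The expected number of such pairs is $O(pj^2d^{-2}\Xi^2)=o(\Xi^2)$.

The expected number of ordered nonadjacent pairs is at most $(1+o(1))\Xi^2$. Both members are anchored with conditional probability at most $\zeta^2+o(1)$. This is trivial if $\zeta=1$. Otherwise $j=1$, and after deleting both traps the two outer neighbours must lie in components of size at least $n^{2/3}-s$.

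Hence $\mathbb EX^2\le(1+o(1))(\zeta\Xi+\zeta^2\Xi^2)$. Now use $\mathbb P(Y>0)\ge(\mathbb EY)^2/\mathbb EX^2$. ∎

**Lemma 6 (paths are extremal).** Let $F$ be a tree on $k$ vertices, with weights $w_v\ge0$ of total at least $j\ge1$. Then for all $f$,
$$2\sum_{uv\in F}|f_uf_v|\le\rho_{k,j}\sum_v(\deg_Fv+w_v)f_v^2 .$$
The constant is attained by a path with weight $j$ at one end and $0$ elsewhere.

*Proof.* Assume $k\ge2$ and $f\ge0$. Replacing the weights by a single weight $j$ at a vertex $o$ minimizing $f$ does not increase the right side. It remains to show that
$$\frac{jf_o^2+\sum_{uv\in F}(f_u-f_v)^2}{jf_o^2+\sum_{uv\in F}(f_u^2+f_v^2)}\ge1-\rho_{k,j}.$$
Replace $f_v$ by $f_o$ plus the total variation of $f$ along the path from $o$ to $v$. This preserves the numerator and does not decrease the denominator.

Now order the vertices $o=v_1,\dots,v_k$ so that $f$ is nondecreasing and parents precede children. Change the parent of each $v_i$ to $v_{i-1}$. The numerator does not increase and the denominator does not decrease. So we may assume $F$ is a path ending at $o$.

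On this path take $f_i=\cos i\theta$, where $i=0,\dots,k-1$ is the distance from the other end. This function is positive and satisfies $\sum_{u\sim v}f_u=\cos\theta\,(\deg_Fv+w_v)f_v$; at $o$, this is the equation defining $\theta$. The Perron–Frobenius theorem finishes the proof. ∎

## 3. The sharp constant

For $d>\log^5n$, Theorems 1 and 2(a) follow from known results. By [BBK, Theorem 2.7 and (2.4)], the operator norm of $A-\mathbb EA$ is at most $(2+\varepsilon)\sqrt d$ with probability $1-e^{-\Omega(d)}$. All degrees are $(1\pm\varepsilon)d$ with probability $1-e^{-\Omega(d)}$. So (2) gives the upper bound, and the semicircle law gives the lower bounds when $p\to0$.

In the rest of this section, $\delta\log n\le d\le\log^5n$.

### A global inequality

The following is a variant of an inequality in [ADK].

**Lemma 7.** For fixed $\varepsilon>0$, with probability $1-n^{-\Omega(\sqrt d)}$, all $f$ satisfy
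$$\Big|Q(f)-p\Big(\sum_vf_v\Big)^2\Big|\le\frac{1+\varepsilon}{\sqrt d}\sum_v(d+D_v)f_v^2.\tag{5}$$

*Proof.* Let $H=(A-\mathbb EA)/\sqrt d$ and $t=1+\varepsilon/2$. By [BBK, Theorem 2.5], the nonbacktracking matrix of $H$ has spectral radius less than $t$ with probability at least $1-Cn^{3-c_0\sqrt d\log t}$, where $C,c_0>0$ are universal. On this event, the Ihara–Bass formula [BBK, Lemma 4.1] says that the symmetric matrix
$$I+\operatorname{diag}\Big(\sum_w\frac{H_{vw}^2}{z^2-H_{vw}^2}\Big)-\Big(\frac{zH_{vw}}{z^2-H_{vw}^2}\Big)_{v,w}$$
is invertible for all real $|z|\ge t$. It tends to $I$ as $z\to\pm\infty$, so it is positive definite at $z=\pm t$.

Since $|H_{vw}|\le d^{-1/2}$, at these two points we have $z^2-H_{vw}^2\ge1$ and
$$\frac{zH_{vw}}{z^2-H_{vw}^2}=\frac{H_{vw}}z+O(d^{-1/2}H_{vw}^2).$$
Bounding the error using $2|f_vf_w|\le f_v^2+f_w^2$ gives
$$|f^{\mathsf T}Hf|\le t\sum_vf_v^2\Big(1+(1+o(1))\sum_wH_{vw}^2\Big).$$
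Finally, $\sum_wH_{vw}^2\le D_v/d+p$ and $f^{\mathsf T}(\mathbb EA)f=p(\sum f_v)^2-p\sum f_v^2$. ∎

### Localization near vertices of low degree

Inequality (5) gives the constant $2$ for functions supported on vertices of degree at least about $d$. Near the other vertices we use a weighted estimate on a forest, obtained by pruning edges in the spirit of [ADK]. We join the two estimates by the IMS localization formula from Schrödinger operator theory.

Fix $0<\eta<\beta\le\frac12$ and $0<\varepsilon<\frac12$. Put $r=\lceil1/\varepsilon\rceil$ and $K=\lfloor\varepsilon\eta\sqrt d\rfloor$. Call $v$ *low* if $D_v\le(1-\varepsilon)d$, and *tiny* if $D_v\le\eta d$.

**Proposition 8.** Suppose that $K\ge1$ and a graph satisfies the following.

- (A) Inequality (5) holds for all $f$.
- (B) For $1\le\ell\le K+1$, no connected subgraph $H$ with $v(H)\le(K+1)(r+1)$ has $\ell$ low vertices and $v(H)-\ell+K$ edges.
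- (C) Every neighbour of a tiny vertex has degree greater than $\beta d$, and no vertex has two tiny neighbours.

Then $\lambda\le(1+O(\varepsilon))\Lambda(\beta)/\sqrt d$, with an absolute implied constant.

*Proof.* Let $L$ be the set of low vertices, and $W$ the set of vertices within distance $r$ of $L$. Put $x=\Lambda(\beta)$ and $t=\sqrt{\beta/(1-\beta)}$, so that $x=t+1/t$ and $t/x=\beta$. We first show that for all $f$,
$$2\sum_{uv\in G[W]}|f_uf_v|\le(1+O(\varepsilon))\frac{x}{\sqrt d}\|f\|^2.\tag{6}$$

Give each $v\in W\setminus L$ a parent one step closer to $L$, choosing a tiny parent when possible. This defines a forest $F$ rooted at $L$.

Each vertex meets fewer than $K$ edges of $G[W]\setminus F$. Otherwise, take $K$ such edges, together with the $F$-paths from their $K+1$ endpoints to $L$. The paths form a forest with some number $\ell\le K+1$ of components, each containing one low vertex. The union contradicts (B).

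Next, if a low vertex has a tiny neighbour, declare that neighbour its parent. By (C), tiny vertices have no parent, every vertex has at most one parent, and every edge at a tiny vertex is a parent–child edge. So the remaining edges of $G[W]$ contribute to (6) at most
$$K\sum_{v\text{ not tiny}}f_v^2\le\varepsilon d^{-1/2}\|f\|^2 .$$

For a parent $u$ with child $v$, use
$$2\sqrt d\,|f_uf_v|\le wf_u^2+\frac dwf_v^2,\qquad w=\begin{cases}x,&u\text{ tiny},\\ t,&\text{otherwise}.\end{cases}$$
We add up the coefficients of each $f_v^2$. A tiny vertex receives at most $xD_v$. Any other vertex receives at most $tD_v$ as a parent, and at most one term as a child:

- If its parent is tiny, this term is $d/x=\beta d/t\le D_v/t$.
- Otherwise $v$ is not low, and the term is $d/t\le D_v/((1-\varepsilon)t)$.

Every total is at most $xD_v/(1-\varepsilon)$. This proves (6).

Now put $\phi_v=\frac\pi2\min(1,\operatorname{dist}(v,L)/r)$, $f'=f\cos\phi$ and $f''=f\sin\phi$. Then $\|f\|^2=\|f'\|^2+\|f''\|^2$ and
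$$Q(f)=Q(f')+Q(f'')+2\sum_{uv\in E}\big(1-\cos(\phi_u-\phi_v)\big)f_uf_v .$$
The function $f'$ is supported on $W$, so (6) bounds $|Q(f')|$. In the last sum only edges of $G[W]$ contribute, with coefficients $O(r^{-2})$, so (6) applies again. Since $f''$ vanishes on $L$, (A) gives
$$\Big|Q(f'')-p\Big(\sum_vf''_v\Big)^2\Big|\le(2+O(\varepsilon))d^{-1/2}\|f''\|^2 .$$
Add the three bounds, use $x\ge2$, and apply (2) with $\ell(f)=\sqrt p\sum_vf_v\sin\phi_v$. ∎

*Proof of Theorem 2(a).* Condition (A) is Lemma 7.

In (B) there are $d^{O(K)}$ marked graphs $H$ to exclude. Let $c'=\min(1,\delta h(1-\varepsilon))$. By (4), each occurs with probability at most
$$d^{O(K)}n^{\ell-K}n^{-c'\ell}\le d^{O(K)}n^{1-c'K}.$$
Since $d=n^{o(1)}$, (B) fails with probability $n^{-\Omega(\sqrt d)}$.

By (4), applied to an edge and to a two-edge path, (C) fails with probability at most $8nd^2e^{-(h(\eta)+h(\beta))d}$. Since $h(\eta)\to1$ as $\eta\to0$, the theorem follows by taking $\eta$ and the $\varepsilon$ of Proposition 8 small enough. ∎

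### Lower bounds

As in [ADK], we use radial test functions. Suppose the $r$-ball about a vertex induces a tree, with spheres $S_0,\dots,S_r$. The functions $\mathbf 1_{S_i}/\sqrt{\operatorname{vol}S_i}$ are orthonormal. On their span $Q$ is tridiagonal, with zero diagonal and off-diagonal entries
$$|S_{i+1}|\big/\sqrt{\operatorname{vol}S_i\operatorname{vol}S_{i+1}}.$$

For a prescribed vertex, (R) shows that whp all these entries are $(1+o(1))d^{-1/2}$. The top eigenvalue is then $(2\cos\frac\pi{r+2}+o(1))d^{-1/2}$. Since $r$ is arbitrary, (3) gives, whp,
$$\min(\mu_2,-\mu_{\min})\ge(2-o(1))/\sqrt d.\tag{7}$$

Now let $d\asymp\log n$ and fix $\beta<\frac12$. Apply Lemma 5 with $s=2$ and $j=\lfloor\beta d\rfloor$. A trap is then a leaf together with its neighbour, which has degree $j+1$. By Stirling's formula,
$$\Xi=ne^{-(1+h(\beta)+o(1))d}.$$
For the ball centred at the leaf, the entries are $(1+o(1))d^{-1/2}$ times $\beta^{-1/2},1,1,\dots$.

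The infinite tridiagonal matrix with off-diagonal entries $\beta^{-1/2},1,1,\dots$ has the square-summable eigenvector $(\sqrt\beta,t,t^2,\dots)$, where $t=\sqrt{\beta/(1-\beta)}<1$. Its eigenvalue is $t+1/t=\Lambda(\beta)$. Truncating at a large fixed $r$ and using (3), we get for every $\varepsilon>0$
$$\mathbb P\Big(\min(\mu_2,-\mu_{\min})\ge\frac{\Lambda(\beta)-\varepsilon}{\sqrt d}\Big)\ge(1-o(1))\frac\Xi{1+\Xi}.\tag{8}$$

*Proof of Theorem 2(b).* The function $\Lambda$ is strictly decreasing on $(0,\frac12]$. Apply (a) with a parameter slightly larger than $\beta$, and (8) with one slightly smaller. ∎

*Proof of Theorem 1 away from $\frac12\log n$.* Passing to subsequences, assume $d/\log n\to c\in[\frac12,\infty]$. The case $c=\frac12$ is treated in Section 4.

If $c>\frac12$, then $\beta_n\to\beta_\infty>0$. Every fixed $\beta<\beta_\infty$ has $c(1+h(\beta))>1$, so Theorem 2(a) gives the upper bound. If $\beta_\infty=\frac12$, the lower bound is (7). Otherwise it follows from (8), since $\Xi\to\infty$ for every $\beta\in(\beta_\infty,\frac12)$. ∎

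*Proof of Theorem 2(c).* Under the standard coupling, the graph at the connection time whp lies between $G_-$ and $G_+$, where $G_\pm=G(n,(\log n\pm\log\log n)/n)$.

If $p=m/\binom n2$, then $G(n,p)$ has exactly $m$ edges with probability at least $n^{-2}$. Conditions (A) and (B) fail with superpolynomially small probability. So whp they hold at all steps $m\in[\frac14n\log n,n\log n]$, with this $p$ and $d=np$.

For (C) with $\beta=\frac12$, repeat the proof of (4), taking the edges of the copy from $G_+$ and the degrees from $G_-$. The failure probability is at most $n^{1-h(\eta)-h(1/2)+o(1)}+o(1)$, which tends to $0$ for small $\eta$. Proposition 8 gives the upper bound.

The first moment proof of (R) also shows that whp the $r$-ball of a prescribed vertex in $G_+$ is a tree whose vertices have degree $(1+o(1))\log n$ in both $G_-$ and $G_+$. So (7) holds at the connection time. ∎

## 4. The transitions at $\frac1k\log n$

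We reduce to small trees of low-degree vertices, as [DR] do for $D-A$.

**Lemma 9.** Suppose $d/\log n\to c\in(\frac1{k+1},\infty)$. Let $\rho_*$ be the maximum of $\rho(S)$ over sets $S\subset\tilde G$ inducing a tree on at most $k$ vertices. Then whp $\mu_2$ and $-\mu_{\min}$ both equal $\rho_*+O(d^{-1/2})$.

*Proof.* The lower bounds follow from (3), since whp the maximum degree is $O(\log n)$.

Choose $\eta\in(0,1)$ with $(k+1)c\,h(\eta)>1$, and let $Z=\{v:D_v\le\eta d\}$. By (4), whp no tree on at most $k+2$ vertices contains $k+1$ vertices of $Z$, and no cycle of length at most $k$ meets $Z$. So the components of $G[Z]$ are trees on at most $k$ vertices, and every vertex has at most $k$ neighbours in $Z$.

For $f$ supported on $\tilde G$, put $f'=f\mathbf 1_Z$ and $f''=f-f'$. Then $|Q(f')|\le\rho_*\|f\|^2$. By (5),
$$\Big|Q(f'')-p\Big(\sum_v f''_v\Big)^2\Big|=O(d^{-1/2})\|f\|^2.$$
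The cross term is at most
$$\sum_{uv\in E:\ u\in Z,\ v\notin Z}\big(d^{-1/2}f_u^2+d^{1/2}f_v^2\big)\le(1+k/\eta)d^{-1/2}\|f\|^2 .$$
Apply (2). ∎

*Proof of Theorem 3.* Apply Lemma 5 to paths on $k$ vertices rooted at an end. In both cases $\Xi\asymp nd^{k+j-1}e^{-kd}\to\infty$, so whp $\rho_*\ge\rho_{k,j}$.

For $1\le i<j$, the expected number of induced $k$-vertex trees with exactly $i$ boundary edges is $O(nd^{k+i-1}e^{-kd})=o(1)$. Every proper subset of $\tilde G$ has a boundary edge. Apply Lemma 6, with $w_v$ the number of boundary edges at $v$. It gives $\rho(S)\le\rho_{k,j}$ for trees on $k$ vertices, and $\rho(S)\le\rho_{k-1,1}<\rho_{k,j}$ for smaller ones. Thus $\rho_*=\rho_{k,j}$ whp, and Lemma 9 applies. ∎

*Proof of Theorem 1 when $d/\log n\to\frac12$.* Put $y=2d-\log n$ and $b=\beta_nd$. Then $\log d\ll y\ll d$ and $b\log(ed/b)=y$. Hence $b\to\infty$ and $b=o(y)$.

Fix $\alpha>0$ and put $j=\lfloor\alpha b\rfloor$, so that $j\log(d/j)=(\alpha+o(1))y$. The expected number of edges $uv$ with $|\partial\{u,v\}|\le j$ is at most
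$$nd\,e^{-2d+o(1)}(2ed/j)^j=e^{(\alpha-1+o(1))y}.$$
This tends to $0$ if $\alpha<1$. For traps with $s=2$ we likewise have $\Xi=e^{(\alpha-1+o(1))y}$, which tends to infinity if $\alpha>1$.

By Lemmas 5 and 6, with $k=2$, whp $\rho_*=(1+o(1))b^{-1/2}$. Since $d^{-1/2}=o(b^{-1/2})$ and $\Lambda(\beta_n)/\sqrt d\sim b^{-1/2}$, Lemma 9 completes the proof. ∎

Finally, suppose $d\asymp\log n$ and $2d\le\log n+t\log\log n$ with $t$ fixed. Traps with $s=2$ and a fixed $j>t$ then have $\Xi\to\infty$, so whp $\lambda\ge(j+1)^{-1/2}-o(1)$. This shows that the lower bound on $d$ in Theorem 1 cannot be weakened.

## 5. The sparse regime

### Reduction to small sets

**Lemma 10.** Suppose every connected $S\subset\tilde G$ with $|S|>s_0$ and $\operatorname{vol}S\le\frac12\operatorname{vol}\tilde G$ satisfies $|\partial S|\ge\kappa\operatorname{vol}S$. Let $\gamma_0$ be the minimum of $1-\rho(S)$ over connected $S\subset\tilde G$ with $|S|\le s_0$. Then
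$$\gamma^{-1/2}\le\gamma_0^{-1/2}+\sqrt2/\kappa .$$

*Proof.* The positive or negative part of an eigenfunction for $\mu_2$ gives a nonzero $f\ge0$ with $\mathcal E(f)\le\gamma\|f\|^2$, whose support has at most half the volume.

Call a component of $\{f>t\}$ *large* if it has more than $s_0$ vertices. The levels $t\ge0$ at which $v$ lies in a large component form an interval $[0,f'_v)$. Put $f''=f-f'\ge0$.

Let $uv$ be an edge with $f_u\ge f_v$. Its ends share a component at every level below $f_v$. So if $f''_v>0$, then $f'_u=f'_v$. If $f''_v=0$, then $f'_v=f_v\le f'_u\le f_u$. In both cases $0\le f'_u-f'_v\le f_u-f_v$. Therefore $\mathcal E(f')\le\mathcal E(f)$ and $\mathcal E(f'')\le\mathcal E(f)$.

Each set $\{f'>t\}$ is a union of nonadjacent large components. Integrating the isoperimetric hypothesis over levels, as in Cheeger's inequality, gives
$$\kappa\|f'\|^2\le\sum_{uv\in E}|(f'_u)^2-(f'_v)^2|\le\sqrt{2\mathcal E(f')}\,\|f'\| .$$

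On a component $S$ of $\{f''>0\}$, the function $f'$ equals a constant $t_0<\min_Sf$. Thus $S$ lies in one component of $\{f>t_0\}$, and that component is not large. Hence $\gamma_0\|f''\|^2\le\mathcal E(f'')$.

The result follows from $\|f\|\le\|f'\|+\|f''\|$. ∎

**Lemma 11.** Whp the hypothesis of Lemma 10 holds, with a constant $\kappa>0$, in each of these cases:

- $d>1$ is fixed and $s_0=C_0\log n$, for a suitable $C_0=C_0(d)$;
- $1\ll d\ll\log n$ and $s_0=(1+\varepsilon)(\log n)/d$, for any fixed $\varepsilon\in(0,1)$.

In both cases, whp every connected set $S$ with $|S|\le s_0$ spans $|S|+O(1)$ edges.

*Proof.* For fixed $d$, [FR, Lemmas 2.3 and 2.4] state that whp every connected $S\subset\tilde G$ with $|S|\ge C_0\log n$ and at most half the volume has $|\partial S|=\Omega(|S|)$ and $\operatorname{vol}S=O(|S|)$.

Let $d\to\infty$. The expected number of $s$-vertex subtrees is at most $n(ed)^s$. Given such a tree, its vertex set $S$ spans at least $9ds$ further edges with probability at most $e^{-9ds}$. For a small enough constant $\alpha>0$ and $s\le\alpha n$, Chernoff's bound gives
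$$\mathbb P(|\partial S|\le\alpha ds)\le e^{-(1-\varepsilon/3)ds}.$$
Summing over $s>s_0$ handles all sets with at most $\alpha n$ vertices.

By Chernoff's bound and a union bound over $2^n$ sets, whp all sets with $|S|\ge\alpha n$ have $\operatorname{vol}S\sim d|S|$, and those with also $|S|\le2n/3$ have $|\partial S|\ge d|S|/4$. This handles the remaining sets.

For the last assertion, $\sum_{s\le s_0}n(ed)^s(s^2p)^m\to0$ when $m$ is a large enough constant. ∎

*Proof of Theorem 4 for $d\to\infty$.* Let $f$ be supported on a connected $S\subset\tilde G$ of size $s\le s_0$. Cauchy–Schwarz along a path leaving $S$ gives
$$\max_vf_v^2\le s\,\mathcal E(f).\tag{9}$$
Apply Lemma 6 to a spanning tree of $S$, with weights counting boundary edges. Use (9) for the $O(1)$ other edges inside $S$. This gives
$$\|f\|^2\le\Big(\big(1-\cos\tfrac\pi{2s}\big)^{-1}+O(s)\Big)\mathcal E(f).$$
By Lemma 10, $\gamma\ge(1-o(1))\pi^2/(8s_0^2)$.

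Conversely, apply Lemma 5 with $j=1$ to paths on $s=\lfloor(\log n)/d\rfloor$ vertices, rooted at an end. Here $\Xi\ge d^s\to\infty$, so (3) gives $\gamma\le(1+o(1))\pi^2/(8s^2)$.

Since $\varepsilon$ is arbitrary, $\gamma\sim\pi^2d^2/(8\log^2n)$. The region defining $\mathcal A(d)$ lies between discs of squared radii $d-\log d-1$ and $d-\log d$, so $\mathcal A(d)\sim\pi d$. ∎

### Fixed degree: counting trees

Now fix $d>1$. Let $T(z)=\sum_{s\ge1}s^{s-1}z^s/s!$ be the exponential generating function of rooted trees. For $0\le z\le1/e$ it satisfies $T\le1$ and $Te^{-T}=z$. Put
$$z_0=de^{-d},\qquad a=d-1-\log d,\qquad\psi(y)=-\log T(z_0e^{y^2})\quad(0\le y\le\sqrt a).$$
Then $\psi$ is continuous and decreasing, $\psi(\sqrt a)=0$, and
$$y^2+\psi(y)+e^{-\psi(y)}=d-\log d.\tag{10}$$
Thus $J:=\int_0^{\sqrt a}\sqrt{\psi(y)}\,dy=\mathcal A(d)/4$. We must show that $\gamma\sim\Gamma:=2J^2/\log^2n$.

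Fix a constant $C$ and a finite set $Y\subset[0,\sqrt a]$. A *configuration* consists of:

- a subtree $F$ of $G$ whose vertex set $S$ has $|S|\le C\log n$ and $|\partial S|\le C$;
- a path $P$ in $F$;
- a function $y:S\to Y$ that changes value across at most $C$ edges of $F$.

**Lemma 12.** Whp every configuration satisfies
$$\Phi:=\sum_{v\in S}y_v^2+\sum_{v\in P}\psi(y_v)\le(1+o(1))\log n .$$

*Proof.* A given $s$-set with $s\le C\log n$ has at most $C$ boundary edges with probability at most $(\log n)^{O(1)}e^{-ds}$. Hence
$$\mathbb E\sum_{\text{configurations}}e^\Phi\le n(\log n)^{O(1)}\sum_{s\le C\log n}\frac{z_0^s}{s!}\sum_{(F,P,y)\text{ on }\{1,\dots,s\}}e^\Phi .$$
Cut the edges across which $y$ changes. This leaves at most $C+1$ trees. Each has a constant label $y$ and meets $P$ in a possibly empty path. The cut edges, and which of them belong to $P$, can be specified in $(\log n)^{O(1)}$ ways.

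A tree with a distinguished directed path on $\ell\ge1$ vertices is a sequence of $\ell$ rooted trees. So pieces with given $y$ and $\ell$ have total weight at most
$$T(z_0e^{y^2})^\ell e^{\ell\psi(y)}=1 .$$
Pieces with label $y$ that miss $P$ have total weight at most $T(z_0e^{y^2})\le1$.

There are $O(\log n)$ choices of $(y,\ell)$ for each piece. By the product formula for exponential generating functions, the expectation is at most $n(\log n)^{O(1)}$. Markov's inequality finishes the proof. ∎

### Fixed degree: the lower bound on $\gamma$

By Lemmas 10 and 11, it suffices to show that whp $\gamma_0>(1-\varepsilon)\Gamma$, for each fixed $\varepsilon\in(0,1)$.

Call $(S,f)$ *slow* if $S\subset\tilde G$ is connected, $|S|\le s_0$, $f\ge0$ is supported on $S$, $\max f=\sqrt a$, and $R:=\mathcal E(f)/\|f\|^2\le\Gamma$. On the event of Lemma 11, every slow pair satisfies
$$\|f\|^2\asymp\log n,\quad\mathcal E(f)\asymp\frac1{\log n},\quad\sum_{uv\in G[S]}|f_u-f_v|=O(1),\quad\|f\|^2=2\sum_vf_v^2+O(1),\tag{11}$$
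with constants depending only on $d$.

Indeed, $\|f\|^2=\sum_{uv\in E}(f_u^2+f_v^2)$. Boundary edges contribute at most $\mathcal E(f)$ to this sum, and inner edges contribute $O(\log n)$. Together with (9) and $R\le\Gamma$, this gives the first two estimates. The third is Cauchy–Schwarz. For the fourth, root a spanning tree of $S$ and replace the parent's value by the child's on each tree edge. This costs $O(1)$ by the third estimate, and there are only $O(1)$ other inner edges.

In particular, $f$ changes by $o(1)$ across every edge.

Suppose $\gamma_0\le(1-\varepsilon)\Gamma$, and take a slow pair with $R=\gamma_0$.

*Step 1: making the boundary bounded.* Let $\sigma>0$ be a small constant. By (11) and averaging, there is $t\in(\sigma,2\sigma)$ such that $O(1/\sigma)$ edges leave $\{f>t\}$. No edge of $\partial S$ is among them, since $f=o(1)$ at the ends of such edges. Also
$$\|\min(f,t)\|^2\le\mathcal E(f)+O(\sigma^2\log n).$$
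So $(f-t)_+$ has Rayleigh quotient at most $(1+O(\sigma))R$. The same holds for its restriction to some component of $\{f>t\}$. Choosing $\sigma$ small and rescaling, we obtain a new slow pair $(S,f)$ with
$$|\partial S|=O_\varepsilon(1),\qquad R\le(1-\varepsilon/2)\Gamma.$$

*Step 2: the cost of a slow pair.* Choose a spanning tree $F$ of $S$. Choose a path $P=v_1\dots v_\ell$ in $F$ such that $v_1$ has a neighbour $v_0\notin S$ and $f_{v_\ell}=\sqrt a$. Write $f_i=f_{v_i}$. By (11), $\sum_Sf_v^2=\mathcal E(f)/(2R)+O(1)$. The arithmetic–geometric mean inequality gives
$$\begin{aligned}\sum_Sf_v^2+\sum_P\psi(f_v)&\ge\sum_{i=1}^\ell\Big(\frac{(f_i-f_{i-1})^2}{2R}+\psi(f_i)\Big)-O(1)\\&\ge\sqrt{2/R}\,\sum_{i=1}^\ell|f_i-f_{i-1}|\sqrt{\psi(f_i)}-O(1).\end{aligned}$$
The sequence $f_i$ goes from $0$ to $\sqrt a$ in steps of size $o(1)$, with bounded total variation. So the last sum is at least $J-o(1)$, and
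$$\sum_Sf_v^2+\sum_P\psi(f_v)\ge\big((1-\varepsilon/2)^{-1/2}-o(1)\big)\log n.\tag{12}$$

*Step 3: rounding.* For a large fixed integer $m$ and $\xi\in[0,1)$, put
$$y_v=\frac{\sqrt a}m\Big\lfloor \frac{mf_v}{\sqrt a}+\xi\Big\rfloor .$$
Averaging over $\xi$ and using (11), we find a value for which $y$ changes across only $O(m)$ edges of $F$. Then $(F,P,y)$ is a configuration, with $C$ and $Y$ depending only on $d,\varepsilon,m$.

Since $|S|\le C_0\log n$ and $\psi$ is uniformly continuous, $\Phi$ differs from the left side of (12) by at most $\varepsilon_m\log n$, where $\varepsilon_m\to0$ as $m\to\infty$. For large $m$ this contradicts Lemma 12. Hence $\gamma\ge(1-o(1))\Gamma$ whp.

### Fixed degree: the upper bound on $\gamma$

Fix $\varepsilon\in(0,1)$ and $y_1\in(0,\sqrt a)$, and put $N=(1-\varepsilon)(\log n)/(2J)$. Define
$$f_0=0,\qquad f_{i+1}=f_i+\sqrt{\psi(f_i)}/N .$$
Let $\ell\asymp N$ be the last index with $f_\ell\le y_1$.

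Put $z_i=z_0e^{f_i^2}$, and let $s_1,\dots,s_\ell$ be independent random integers with
$$\mathbb P(s_i=s)=\frac{s^{s-1}z_i^s}{s!\,T(z_i)}.$$
Their means are $1/(1-e^{-\psi(f_i)})$. Their variances are bounded, because $y_1<\sqrt a$. By Riemann sums and Chebyshev's inequality, with probability at least $\frac12$,
$$\sum_i\psi(f_i)=(J_1+o(1))N,\qquad\sum_if_i^2s_i=(J_2+o(1))N,\qquad\sum_is_i=O(N),\tag{13}$$
where
$$J_1=\int_0^{y_1}\sqrt\psi\,dy,\qquad J_2=\int_0^{y_1}\frac{y^2\,dy}{(1-e^{-\psi})\sqrt\psi}=J_1-y_1\sqrt{\psi(y_1)} .$$
The last identity is integration by parts, since (10) gives $(\sqrt\psi)'=-y/((1-e^{-\psi})\sqrt\psi)$.

Consider trees formed from a sequence of $\ell$ rooted trees, with sizes $s_i$ satisfying (13), by joining consecutive roots. Root the result at the first root. Give a labelled structure on $s$ vertices the weight $z_0^s/s!$. The total weight is
$$\sum_{(s_i)\text{ as in }(13)}\prod_i\frac{s_i^{s_i-1}z_0^{s_i}}{s_i!}=\mathbb E\Big[\mathbf 1_{(13)}\,e^{-\sum_i(\psi(f_i)+f_i^2s_i)}\Big]\ge e^{-(2J+o(1))N}=n^{-1+\varepsilon-o(1)} .$$

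There are $O(\log n)$ possible total sizes $s$. A rooted tree on $s$ vertices arises in at most $s$ ways, since the last root determines the decomposition. So for some $s=O(\log n)$ these trees form a family $\mathcal F$ with $\Xi\ge n^{\varepsilon-o(1)}$ for $j=1$. By Lemma 5, whp $\tilde G$ contains such a trap.

Let $f=f_i$ on its $i$-th constituent tree, and $f=0$ outside the trap. Then
$$\mathcal E(f)=\frac{J_1+o(1)}N,\qquad\|f\|^2=2\sum_is_if_i^2-f_\ell^2=(2J_2+o(1))N .$$
By (3),
$$\gamma\le(1+o(1))\frac{J_1}{2J_2N^2}=(1+o(1))\frac{J_1}{J_2}\,\frac{\Gamma}{(1-\varepsilon)^2}.$$
As $y_1\uparrow\sqrt a$ we have $J_1/J_2\to1$. Letting also $\varepsilon\downarrow0$ completes the proof of Theorem 4. ∎
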